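\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\ovl}{\overline}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\act}[2]{{}^{#1}#2}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Overgroups of subsystem subgroups]{Overgroups of subsystem subgroups in exceptional groups: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be a sufficiently large subsystem of a simply laced root system $\Phi$, and let $R$ be a commutative ring. By a theorem of Gvozdevsky, every group between $E(\Delta,R)$ and the Chevalley group $G(\Phi,R)$ stabilises the Lie subalgebra determined by its level, provided that either $\F_2$ is not a residue field of $R$, or the assertion is true over $\F_2$. We give a short proof of both cases. It rests on one explicit conjugation formula and is carried out over $R$ itself, with no reduction to Noetherian or local rings and no study of the stabiliser as an algebraic group.
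\end{abstract}

\maketitle

\section{Introduction}

Subsystem subgroups of Chevalley groups generalise groups of block-diagonal matrices. The description of their overgroups belongs to Vavilov's programme of carrying Aschbacher's classes \cite{Asch} over to groups over rings, see \cite{VavStep}. The present paper gives a simpler proof of the main theorem of Pavel Gvozdevsky's paper \cite{Gvoz}, which provides such a description for a large class of subsystems of simply laced root systems.

The earlier work on the problem includes the following.
\begin{itemize}
\item Borevich and Vavilov \cite{BV} treated the general linear group. For the other classical groups see Vavilov \cite{VavMIAN} and Shchegolev \cite{Sch}.

\item For exceptional groups, Vavilov and Shchegolev \cite{VSch} attached to each overgroup a net of ideals, its level, and conjectured the form of the answer.

\item The theorem of \cite{Gvoz} covers, among other embeddings, $A_7\le E_7$, $D_8\le E_8$ and $8A_1\le E_8$. It is stated below as Theorem~\ref{main}.

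\item In the sequel \cite{GvozInside} Gvozdevsky compares the lower and the upper bounds for an overgroup. In \cite{GvozNonideal} he admits more subsystems, at the cost of more complicated levels and, in some cases, of excluding the residue field $\F_2$.
\end{itemize}

The answer in \cite{Gvoz} is a sandwich $E(\sigma)\le H\le S(\sigma)$. Here $\sigma$ is the level of the overgroup $H$, the group $E(\sigma)$ is generated by the elementary root elements lying in $H$, and $S(\sigma)$ is the stabiliser of a Lie subalgebra $L(\sigma)$. All the difficulty is in the second inclusion.

The original proof identifies certain parabolic subgroup schemes with the stabilisers of their Lie algebras, and uses this to settle the case of a field. A general ring is then replaced by a Noetherian one and, via Krull's intersection theorem, by a local ring with nilpotent maximal ideal. The step from such a ring to its residue field requires an induction on congruence subgroups, as well as a description of $S(\sigma)$ over a field, which is obtained from its identity component and the conjugacy of maximal tori.

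We need none of these steps. The task is to show that $l^\gamma\in\sigma_\gamma$, where $l$ is an $H$-conjugate of a root vector of $L(\sigma)$ and $l^\gamma$ is a coordinate of $l$. One element of $H$, computed in closed form, gives
$$
t\,(1+tl^{-\alpha_1}l^{-\alpha_2})\cdot l^{-\alpha_1}\cdot l^\gamma\in\sigma_\gamma\qquad\text{for all }t\in R,
$$
where $\alpha_1,\alpha_2\in\Delta$ are suitable orthogonal roots. We then cancel the two unwanted factors by applying the same relation to other vectors $l$.

The element in question comes from the proof of \cite[Proposition~3]{Gvoz}, which develops a remark of Vavilov and Gavrilovich \cite{VavGav}; there only the term linear in $t$ is computed. We also owe to \cite{Gvoz} the notion of a tandem, Lemmas~\ref{cap} and~\ref{action}, and the argument of Section~\ref{finish}, while Lemma~\ref{level} is from \cite{VSch} and Lemma~\ref{square} is a known quadratic equation. All of these are proved below. What is new is the closed formula (Lemma~\ref{formula}) and the two cancellations (Lemmas~\ref{first} and~\ref{second}). In its use of explicit identities the proof is close in spirit to Preusser's treatment \cite{Pre} of the normal structure of classical groups.

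\section{Basic notation}

\subsection{Chevalley groups and Lie algebras}
Throughout, $R$ is a commutative ring with $1$, $\Phi$ is an irreducible simply laced root system with $(\alpha,\alpha)=2$ for all roots, and $\Delta$ is a subsystem of $\Phi$. The Chevalley group $G(\Phi,R)$ may be of any isogeny type. The root elements $x_\alpha(\xi)$ with $\alpha\in\Delta$, $\xi\in R$ generate the subgroup $E(\Delta,R)$. An {\it overgroup} is a group $H$ with $E(\Delta,R)\le H\le G(\Phi,R)$. We write $\act gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Reduction modulo an ideal $I$ is denoted by $\rho_I$.

Let $L=D\oplus\bigoplus_{\alpha\in\Phi}Re_\alpha$ be the Chevalley Lie algebra over $R$, where $D$ is spanned by the elements $h_\alpha=[e_\alpha,e_{-\alpha}]$ and $[h_\alpha,e_\beta]=(\alpha,\beta)e_\beta$. The coefficient of $e_\alpha$ in $v\in L$ is $v^\alpha$, and the adjoint action is written $\act gv$. We use the following standard relations, see \cite{St}. If $(\alpha,\beta)=-1$, then
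$$
[e_\alpha,e_\beta]=\pm e_{\alpha+\beta},\qquad [x_\alpha(\xi),x_\beta(\zeta)]=x_{\alpha+\beta}(\pm\xi\zeta),
$$
and if $(\alpha,\beta)\ge0$, then both commutators are trivial. For all $v\in L$,
\begin{equation}\label{elem}
[e_\alpha,[e_\alpha,v]]=-2v^{-\alpha}e_\alpha,\qquad
\act{x_\alpha(\xi)}{v}=v+\xi[e_\alpha,v]-\xi^2v^{-\alpha}e_\alpha.
\end{equation}
The element $w_\alpha=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ preserves $D$ and sends $e_\beta$ to $\pm e_{\beta-(\beta,\alpha)\alpha}$.

\subsection{Affine schemes}\label{generic}
The Chevalley--Demazure scheme $G=G(\Phi,-)$ is affine and smooth over $\Z$, see \cite{Dem}. Hence $\Z[G]$ is torsion free and $\Z[G]\otimes\CC$ is reduced, so an element of $\Z[G][\xi,t]$ that vanishes on $G(\Phi,\CC)\times\CC^2$ is zero. Consequently, {\it an identity in $G$, $L$ or $R$ whose two sides are given by regular functions over $\Z$ of $h\in G(\Phi,R)$ and $\xi,t\in R$ holds for all $R$ as soon as it holds for $R=\CC$}. This is the usual generic element argument, and it is our only use of schemes. Over $\CC$ we have $x_\alpha(\xi)=\exp(\xi e_\alpha)$, $\act g{\exp(v)}=\exp(\act gv)$, and $\exp(v)$ acts on $L$ as $\exp(\ad v)$.

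\subsection{Gradings}\label{grading}
Given orthogonal roots $\alpha_1,\alpha_2$, define the {\it degree} of a root $\beta$ as $(\alpha_1+\alpha_2,\beta)$. It lies between $-2$ and $2$, and it defines a grading of $L$ with $D$ in degree $0$. Put
$$
\Sigma=\{\beta\in\Phi\colon(\alpha_1+\alpha_2,\beta)=2\},\qquad
\Gamma=\{\gamma\in\Phi\colon(\alpha_1,\gamma)=(\alpha_2,\gamma)=-1\}.
$$
The roots of degree $-2$ are $-\alpha_1$, $-\alpha_2$ and the elements of $\Gamma$. By the grading, the top component $V=\bigoplus_{\beta\in\Sigma}Re_\beta$ satisfies
\begin{equation}\label{top}
[V,V]=0,\qquad [V,[V,L]]\sub V.
\end{equation}
For $u\in V$ put $x(u)=\prod_{\beta\in\Sigma}x_\beta(u^\beta)$. The factors commute, so $x(u+u')=x(u)x(u')$. The pair $\alpha_1,\alpha_2$ to which this notation refers will always be the one under consideration.

\subsection{Nets of ideals}
A {\it net} is a family $\sigma=(\sigma_\alpha)_{\alpha\in\Phi}$ of ideals of $R$ such that $\sigma_\alpha=R$ for $\alpha\in\Delta$, and $\sigma_\alpha\sigma_\beta\sub\sigma_{\alpha+\beta}$ whenever $\alpha+\beta\in\Phi$. Applying the last condition to the pairs $\alpha,\gamma$ and $-\alpha,\gamma+\alpha$, we get
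\begin{equation}\label{shift}
\sigma_{\gamma+\alpha}=\sigma_\gamma\qquad\text{if }\alpha\in\Delta\text{ and }(\alpha,\gamma)=-1.
\end{equation}
A net defines a Lie subalgebra $L(\sigma)=D\oplus\bigoplus_{\alpha\in\Phi}\sigma_\alpha e_\alpha$ and two groups
$$
E(\sigma)=\langle x_\alpha(\xi)\colon\alpha\in\Phi,\ \xi\in\sigma_\alpha\rangle,\qquad S(\sigma)=\Stab_{G(\Phi,R)}(L(\sigma)).
$$

\section{The statement of the main result}

\subsection{Combinatorial condition}
Following \cite{Gvoz}, an orthogonal pair $\alpha_1,\alpha_2\in\Delta$ is {\it admissible} if any two distinct roots $\gamma_1,\gamma_2\in\Sigma\sm\Delta$ are separated by a root $\beta\in\Delta$ of degree $0$, in the sense that $(\beta,\gamma_1)\ne(\beta,\gamma_2)$. From now on we impose the hypothesis of \cite{Gvoz}:
\begin{equation}\tag{$*$}
\textit{each root of }\Phi\sm\Delta\textit{ lies in the set }\Gamma\textit{ of some admissible pair.}
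\end{equation}

\subsection{Pseudo-standard overgroups}
The {\it level} $\sigma=\lev(H)$ of an overgroup $H$ is given by $\sigma_\alpha=\{\xi\in R\colon x_\alpha(\xi)\in H\}$.

\begin{lem}\label{level}
The level of an overgroup is a net.
\end{lem}
\begin{proof}
The $\sigma_\alpha$ are additive groups, equal to $R$ for $\alpha\in\Delta$, and the commutator formula gives $\sigma_\alpha\sigma_\beta\sub\sigma_{\alpha+\beta}$. For $\gamma\notin\Delta$, condition $(*)$ supplies $\alpha\in\Delta$ with $(\alpha,\gamma)=-1$. Then $R\sigma_\gamma\sub\sigma_{\gamma+\alpha}\sub\sigma_\gamma$, so $\sigma_\gamma$ is an ideal.
\end{proof}

An overgroup $H$ is {\it pseudo-standard} if $H\le S(\lev(H))$. Equivalently, there is a unique net $\tau$ with $E(\tau)\le H\le S(\tau)$. Indeed, any such $\tau$ equals $\sigma=\lev(H)$: clearly $\tau_\gamma\sub\sigma_\gamma$, and if $\xi\in\sigma_\gamma$, with $\gamma$ and $\alpha$ as in the last proof, then $\act{x_\gamma(\xi)}{e_\alpha}=e_\alpha\pm\xi e_{\gamma+\alpha}$ lies in $L(\tau)$, whence $\xi\in\tau_{\gamma+\alpha}=\tau_\gamma$.

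\subsection{Main theorem}

\begin{thm}[{Gvozdevsky \cite[Theorem~1]{Gvoz}}]\label{main}
Let $\Delta$ be a subsystem of an irreducible simply laced root system $\Phi$, and suppose that $(*)$ holds.
\begin{enumerate}
\item Over a commutative ring that does not have $\F_2$ as a residue field, all overgroups are pseudo-standard.
\item If all overgroups are pseudo-standard over $\F_2$, then the same is true over every commutative ring.
\end{enumerate}
\end{thm}

The image of an overgroup under $\rho_\M$ is an overgroup over $R/\M$. So both parts follow at once from the next statement, which is the one we prove.

\begin{thm}\label{single}
Suppose that $(*)$ holds, and let $H$ be an overgroup such that
\begin{equation}\tag{$**$}
\rho_\M(H)\textit{ is pseudo-standard for every ideal }\M\textit{ with }R/\M\cong\F_2.
\end{equation}
Then $H$ is pseudo-standard.
\end{thm}

We fix an overgroup $H$ of level $\sigma$, and consider the $H$-invariant set
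$$
\Omega=\{\act h{(\xi e_\beta)}\colon h\in H,\ \beta\in\Phi,\ \xi\in\sigma_\beta\}\sub L.
$$
The main point is to show that $\Omega\sub L(\sigma)$.

\section{The intersection with $x(V)$}

\begin{lem}\label{cap}
Let $\alpha_1,\alpha_2$ be an admissible pair. If $u\in V$ and $x(u)\in H$, then $u\in L(\sigma)$.
\end{lem}
\begin{proof}
Take a counterexample $u$ with the fewest nonzero coordinates. No nonzero coordinate $u^\gamma$ lies in $\sigma_\gamma$, since otherwise we could subtract $u^\gamma e_\gamma$. Hence the support of $u$ avoids $\Delta$ and, by the definition of $\sigma$, contains at least two roots $\gamma_1,\gamma_2$. Choose $\beta\in\Delta$ of degree $0$ separating them. Both numbers $(\beta,\gamma_i)$ lie in $\{0,\pm1\}$, so after interchanging the $\gamma_i$ and changing the sign of $\beta$ if needed, $(\beta,\gamma_1)=-1\ne(\beta,\gamma_2)$. Now $H$ contains
$$
[x_\beta(1),x(u)]=x(u'),\qquad u'=\sum_{\gamma\in\Sigma,\ (\beta,\gamma)=-1}\pm u^\gamma e_{\gamma+\beta}\in V.
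$$
The vector $u'$ has fewer nonzero coordinates than $u$, and it is again a counterexample because $u^{\gamma_1}\notin\sigma_{\gamma_1}=\sigma_{\gamma_1+\beta}$.
\end{proof}

\section{Tandems}

A {\it tandem} is a pair $(g,l)=(\act h{x_\beta(\xi)},\act h{(\xi e_\beta)})$ with $h\in G(\Phi,R)$, $\beta\in\Phi$ and $\xi\in R$. Every $l\in\Omega$ belongs to a tandem $(g,l)$ with $g\in H$.

This section contains three identities for an arbitrary tandem $(g,l)$. By Subsection~\ref{generic}, {\it in all three proofs we may and do take $R=\CC$}. Then $g=\exp(l)$. Let $\kappa$ be the Killing form, scaled so that $\kappa(v,e_\alpha)=v^{-\alpha}$ for all $\alpha$; this is possible since all roots have the same length. The first formula of \eqref{elem} and the invariance of $\kappa$ give
\begin{equation}\label{extremal}
[l,[l,v]]=-2\kappa(l,v)\,l\qquad\text{for all }v\in L.
\end{equation}
This is the familiar fact that $l$ is an extremal element, cf.~\cite{CSUW}.

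\begin{lem}\label{action}
For every root $\alpha$ we have $\act g{e_\alpha}=e_\alpha+[l,e_\alpha]-l^{-\alpha}l$.
\end{lem}
\begin{proof}
Expand $\exp(\ad l)e_\alpha$ and use \eqref{extremal}.
\end{proof}

For orthogonal roots $\alpha_1,\alpha_2$ we abbreviate, here and below,
$$
e_i=e_{\alpha_i},\qquad a_i=l^{-\alpha_i}\qquad(i=1,2).
$$
The next identity is the square equation of \cite{VavNum}, or the $\pi/2$-equation of \cite{Luz}. We do not need the values of its coefficients.

\begin{lem}\label{square}
There are integers $c_{\mu\nu}$, independent of the ring and of the tandem, such that $a_1a_2=\sum c_{\mu\nu}l^\mu l^\nu$, where the sum is over the pairs $\{\mu,\nu\}\sub\Gamma$ with $\mu+\nu=-\alpha_1-\alpha_2$.
\end{lem}
\begin{proof}
By \eqref{extremal}, the coefficient of $e_{-\alpha_2}$ in $[l,[l,e_1]]$ is $-2a_1a_2$. If we expand $l$ in the Chevalley basis, the contributions to this coefficient come from pairs of roots with sum $-\alpha_1-\alpha_2$. The roots in such a pair are distinct and of degree $-2$. The pair $\{-\alpha_1,-\alpha_2\}$ contributes $0$, since $\alpha_1\perp\alpha_2$. A pair $\{\mu,\nu\}\sub\Gamma$, taken in its two orders, contributes $(\pm1\pm1)l^\mu l^\nu$. Divide by $-2$.
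\end{proof}

\begin{lem}\label{formula}
For $t\in R$ put $v=t(a_1e_2-a_2e_1)$, $f=\act g{x(v)}$, $c=1+ta_1a_2$ and $y=[e_1,[e_2,l]]\in V$. Then
$$
\act f{x_{\alpha_1}(1)}=x(u),\qquad\text{where}\quad u=c^2e_1+t^2a_1^3a_2\,e_2+tca_1\,y.
$$
\end{lem}
\begin{proof}
Over $\CC$ the map $x$ is the exponential on $V$, so it is enough to show that $\act f{e_1}=u$. By \eqref{top} we have $(\ad v)^3=0$, and therefore
$$
\act f{e_1}=e_1+[\act gv,e_1]+\tfrac12\,\act g{\big[v,[v,\act{g^{-1}}{e_1}]\big]}.
$$
The choice of $v$ gives $\kappa(l,v)=0$, so $[l,[l,v]]=0$ and $\act gv=v+[l,v]$. As $[v,e_1]=0$, the second summand is $[e_1,[v,l]]$.

For the third summand, Lemma~\ref{action} applied to $(g^{-1},-l)$ gives $\act{g^{-1}}{e_1}=e_1-[l,e_1]-a_1l$. By \eqref{top}, $(\ad v)^2$ kills $e_1$ and $[l,e_1]$. Moreover, $g$ fixes $[v,[v,l]]$, because
$$
\big[l,[v,[v,l]]\big]=\big[[l,v],[v,l]\big]+\big[v,[l,[v,l]]\big]=0.
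$$
Thus
$$
\act f{e_1}=e_1+[e_1,[v,l]]-\tfrac12a_1[v,[v,l]].
$$
Finally, $[e_i,[e_i,l]]=-2a_ie_i$ by \eqref{elem}, and $[e_2,[e_1,l]]=y$ since $[e_1,e_2]=0$. Hence
$$
[e_1,[v,l]]=ta_1(2a_2e_1+y),\qquad [v,[v,l]]=-2t^2a_1a_2(a_2e_1+a_1e_2+y),
$$
and substitution gives $\act f{e_1}=u$.
\end{proof}

\section{Extraction of root elements}

We return to an arbitrary ring $R$. In this section $\alpha_1,\alpha_2$ is an admissible pair.

\begin{prop}\label{extract}
For all $l\in\Omega$, $\gamma\in\Gamma$ and $t\in R$ we have
$$
t\,(1+tl^{-\alpha_1}l^{-\alpha_2})\,l^{-\alpha_1}l^\gamma\in\sigma_\gamma.
$$
\end{prop}
\begin{proof}
Apply Lemma~\ref{formula} to a tandem $(g,l)$ with $g\in H$. Since $x(v)\in E(\Delta,R)$, both $f$ and $x(u)$ lie in $H$. So $u\in L(\sigma)$ by Lemma~\ref{cap}. The coordinate of $u$ at the root $\gamma+\alpha_1+\alpha_2$ is $\pm tca_1l^\gamma$, and $\sigma_{\gamma+\alpha_1+\alpha_2}=\sigma_\gamma$ by \eqref{shift}.
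\end{proof}

We now cancel the factors in front of $l^\gamma$. For part (1) of Theorem~\ref{main}, the first paragraph of the next proof is enough; for a similar use of the elements $t^2-t$ see \cite{GvozNonideal}.

\begin{lem}\label{first}
Suppose that $(**)$ holds. Then $l^{-\alpha_1}l^\gamma\in\sigma_\gamma$ for all $l\in\Omega$ and $\gamma\in\Gamma$.
\end{lem}
\begin{proof}
Otherwise the ideal $J=\{r\in R\colon ra_1l^\gamma\in\sigma_\gamma\}$ lies in a maximal ideal $\M$. Denote reduction modulo $\M$ by a bar. By Proposition~\ref{extract}, $t(1+ta_1a_2)\in\M$ for all $t\in R$. Taking $t=1$ gives $\ovl{a_1a_2}=-1$. Hence $t-t^2\in\M$ for all $t$, that is, $R/\M\cong\F_2$.

By Lemma~\ref{square}, there are $\mu,\nu\in\Gamma$ with $\mu+\nu=-\alpha_1-\alpha_2$ and $\ovl{l^\mu}=\ovl{l^\nu}=1$. Consider the root
$$
\eta=\nu+\alpha_1=-\alpha_2-\mu.
$$
We shall find an element $x_\eta(\zeta)\in H$ that moves the coordinate $a_2$ into $\M$ without changing $a_1$ or $l^\gamma$.

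Let $\tau=\lev(\ovl H)$. Since $\ovl{\sigma_\beta}\sub\tau_\beta$ for all $\beta$, and $\ovl H$ stabilises $L(\tau)$ by $(**)$, we have $\ovl l\in L(\tau)$. So $1\in\tau_\nu=\tau_\eta$, which means that $\ovl h=x_\eta(1)$ for some $h\in H$. The vector $m=\act h{e_{-\alpha_1}}\in\Omega$ satisfies $\ovl m=e_{-\alpha_1}+e_\nu$. Proposition~\ref{extract} for $m$, $\nu$ and $t=1$ shows that
$$
\zeta=(1+m^{-\alpha_1}m^{-\alpha_2})\,m^{-\alpha_1}m^\nu\in\sigma_\nu=\sigma_\eta,\qquad\text{and}\quad\ovl\zeta=1.
$$
In particular $\nu\ne\gamma$, because $\sigma_\gamma\sub J\sub\M$.

Put $n=\act{x_\eta(\zeta)}{l}\in\Omega$. We have $(\eta,-\alpha_1)=-1$ and $(\eta,\gamma)=(\nu,\gamma)-1\le0$, so \eqref{elem} yields
$$
n^{-\alpha_1}=a_1,\qquad n^\gamma=l^\gamma,\qquad n^{-\alpha_2}=a_2\pm\zeta l^\mu\in\M.
$$
Proposition~\ref{extract} for $n$, $\gamma$ and $t=1$ now gives $1+a_1n^{-\alpha_2}\in J\sub\M$. Hence $1\in\M$, which is absurd.
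\end{proof}

\begin{lem}\label{second}
Let $\alpha\in\Delta$, $\gamma\in\Phi$ and $(\alpha,\gamma)=-1$. If $l^{-\alpha}l^\gamma\in\sigma_\gamma$ for all $l\in\Omega$, then $l^\gamma\in\sigma_\gamma$ for all $l\in\Omega$.
\end{lem}
\begin{proof}
Let $l\in\Omega$, and let $(g,l)$ be a tandem with $g\in H$. Put $a=l^{-\alpha}$ and $\delta=\gamma+\alpha$. Form the tandem $(g',m)=(\act g{x_\alpha(1)},\act g{e_\alpha})$ and the vector $n=\act{g'}{e_{-\alpha}}$, which lies in $\Omega$. By Lemma~\ref{action},
$$
m=e_\alpha+[l,e_\alpha]-al,\qquad n=e_{-\alpha}+[m,e_{-\alpha}]-m^\alpha m.
$$
Both $m^{-\alpha}$ and the $D$-component of $m$ are divisible by $a$, so $n^{-\alpha}\in1+aR$. Further,
$$
m^\gamma=-al^\gamma,\qquad m^\delta=\pm l^\gamma-al^\delta,\qquad n^\gamma=\pm m^\delta-m^\alpha m^\gamma.
$$
Hence $n^{-\alpha}n^\gamma\equiv\pm l^\gamma$ modulo $al^\gamma R+al^\delta R$. By assumption $n^{-\alpha}n^\gamma$ and $al^\gamma$ lie in $\sigma_\gamma$, and therefore
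$$
l^\gamma\in\sigma_\gamma+l^{-\alpha}l^\delta R.
$$
This holds for every vector of $\Omega$. The reflection in $\alpha$ interchanges $\gamma$ and $\delta$, so for the vector $\act{w_\alpha}{l}\in\Omega$ it reads
$$
l^\delta\in\sigma_\gamma+l^\alpha l^\gamma R.
$$
Together the two relations give $l^\gamma\in\sigma_\gamma+l^{-\alpha}l^\gamma R=\sigma_\gamma$.
\end{proof}

\section{Finishing the proof of Theorems \ref{main} and \ref{single}}\label{finish}

Suppose that $(**)$ holds. By $(*)$, each $\gamma\in\Phi\sm\Delta$ lies in the set $\Gamma$ of an admissible pair $\alpha_1,\alpha_2$. Lemma~\ref{first}, followed by Lemma~\ref{second} with $\alpha=\alpha_1$, gives $l^\gamma\in\sigma_\gamma$ for all $l\in\Omega$. For $\gamma\in\Delta$ this is trivial, so $\Omega\sub L(\sigma)$. In other words, every $h\in H$ maps $N=\bigoplus_{\beta\in\Phi}\sigma_\beta e_\beta$ into $L(\sigma)=D\oplus N$.

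It remains to treat $D$. Let $h\in H$, $d\in D$ and $\gamma\in\Phi\sm\Delta$, and choose $\alpha\in\Delta$ with $(\alpha,\gamma)=-1$. Since $\act{h^{-1}}{e_\alpha}\in L(\sigma)$ and $[D,L(\sigma)]\sub N$, we have
$$
[\act hd,e_\alpha]=\act h{[d,\act{h^{-1}}{e_\alpha}]}\in\act hN\sub L(\sigma).
$$
The coordinate of this vector at $\gamma+\alpha$ is $\pm(\act hd)^\gamma$, so $(\act hd)^\gamma\in\sigma_{\gamma+\alpha}=\sigma_\gamma$. Thus $\act h{L(\sigma)}\sub L(\sigma)$ for all $h\in H$. As $H$ is a group, $H\le S(\sigma)$. This proves Theorem~\ref{single}, and with it Theorem~\ref{main}.\qed

\begin{rem}
The hypothesis on $\F_2$ cannot be dropped: for $4A_1\le D_4$ there are overgroups over $\F_2$ that are not pseudo-standard, see \cite[Section~13]{Gvoz}.
\end{rem}

\end{document}
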